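\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A short proof of the Poisson and Yang-Baxter properties\\
of binomial re-factorization maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Kouloukas and Papageorgiou that the
re-factorization of first degree matrix polynomials yields non-degenerate
symplectic Yang-Baxter maps. The map is obtained from a telescoping sum. Its
graph is parametrized by the products $PQ$, $QP$, $(P-I)Q$, $Q(P-I)$, and it is
Poisson because a translation of $P$ is canonical. The size of the matrices
plays no role, so the proof also covers their conjecture on $n\times n$ Lax
matrices.
\end{abstract}

\tableofcontents

\section{Introduction}

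Drinfeld \cite{drin} asked for solutions of the quantum Yang-Baxter equation
that are maps of sets rather than linear operators. Early examples are due to
Sklyanin \cite{skly} and to Weinstein and Xu \cite{wein}. Through the work of
Veselov \cite{ves} these Yang-Baxter (YB) maps became a standard source of
discrete integrable systems. For this use one wants maps that have a Lax matrix
and preserve a symplectic form.

Kouloukas and Papageorgiou \cite{kp}, extending \cite{kp1}, obtained such maps
by changing the order of the factors in a product of two first degree matrix
polynomials with commuting leading terms. Their main theorem
\cite[Propositions 3.1--3.4]{kp} concerns $2\times2$ matrices. It says that the
re-factorization is an explicit rational YB map, that this map is Poisson for
the Sklyanin bracket, and that it restricts on symplectic leaves to a
non-degenerate symplectic YB map with a strong Lax matrix. Their proof takes two
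algebraic results from the appendices of \cite{kp2} and checks the Poisson
property by direct computation. For $n\times n$ matrices they derived a formula
and conjectured the YB property. The $n\times n$ statement appears in
\cite{akp}, with a reference to \cite{kp1,kp}.

A more conceptual proof can be assembled from earlier work. Odesskii \cite{ode}
factorized generic monic matrix polynomials by means of their eigenvectors (see
also \cite{glr,bor}) and deduced the YB equation from uniqueness. He also
observed that the exchange of two factors is governed by a Sylvester equation.
Reshetikhin and Veselov \cite{rv} showed that re-factorization in a Poisson Lie
group is a Poisson correspondence, and applied this to the loop group. This
route uses spectral factorization, the multiplicativity of the Sklyanin bracket
and a passage from correspondences to maps. The explicit formula, on its whole
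domain, must then be supplied separately.

Our aim is a proof that needs none of these tools and is the same for every $n$.
After a linear substitution the problem reads $u+v=x+y$, $uv=yx$. One
telescoping sum gives existence, uniqueness and the formula. The solutions can
then be written, on a dense set, as
$$
x=PQ,\quad u=QP,\qquad y=Q(P-I),\quad v=(P-I)Q .
$$
So the map just reverses the order in two products, and the Poisson property
follows because $P\mapsto P-I$ preserves the canonical bracket. We have not met
this argument in the literature. The other ingredients are known. The sum is the
Cayley-Hamilton device for Sylvester equations \cite{jam}. The products $PQ$ and
$QP$ are, up to sign, the usual moment maps \cite{mr}. Conjugation by $u-y$ is
familiar from noncommutative factorization \cite{grw,hss}. The YB step is the
standard uniqueness argument \cite{ode,ves}, carried out with Liouville's theorem
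as in \cite{bor}.

Section \ref{defs} fixes the terminology. The whole proof is in subsections
\ref{poisson} and \ref{leaves}, whose four propositions are numbered like their
counterparts in \cite{kp}. Subsection \ref{two} translates them into the
$2\times2$ formulas of that paper, and section \ref{higher} does the same for
its $n\times n$ and $3\times3$ maps. Section \ref{concl} contains some closing
comments.

\section{Yang-Baxter maps and the Sklyanin bracket}\label{defs}

We work over $\mathbb C$. A family of rational maps
$R_{\alpha,\beta}:(X,Y)\mapsto(U,V)$ is a \emph{parametric YB map} if the two
sides of
\begin{equation}\label{YB}
R^{23}_{\beta,\gamma}\,R^{13}_{\alpha,\gamma}\,R^{12}_{\alpha,\beta}
=R^{12}_{\alpha,\beta}\,R^{13}_{\alpha,\gamma}\,R^{23}_{\beta,\gamma}
\end{equation}
are defined on a dense set and agree wherever both are defined. The superscripts
show on which two entries of a triple the map acts. The map is
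\emph{non-degenerate} if $X\mapsto U$ for fixed $Y$, and $Y\mapsto V$ for fixed
$X$, are birational. A matrix $L(X;\alpha)$, depending also on a spectral
parameter $\zeta$, is a \emph{Lax matrix} \cite{sv} if
$$
L(U;\alpha)L(V;\beta)=L(Y;\beta)L(X;\alpha).
$$
It is \emph{strong} if, for $(X,Y)$ in the domain of the map, this equation has
no other solution $(U,V)$.

For an invertible $n\times n$ matrix $A$, let $\mathcal L_A$ be the space of
polynomials $L(\zeta)=X-\zeta A$. We identify such a polynomial with $X$ and put
$p_X^A(\zeta)=\det(X-\zeta A)$. The Sklyanin bracket on $\mathcal L_A$ is
$$
\{L(\zeta)\overset{\otimes}{,}L(\zeta')\}
=\Big[\frac{r}{\zeta-\zeta'},\,L(\zeta)\otimes L(\zeta')\Big]
=r\,(X\otimes A-A\otimes X),
$$
where $r$ permutes the two tensor factors. On $\mathcal L_I$ it reads
\begin{equation}\label{LP}
\{x_{ij},x_{kl}\}=\delta_{il}\,x_{kj}-\delta_{kj}\,x_{il}.
\end{equation}
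This is the Lie-Poisson bracket of $\mathfrak{gl}_n$, whose symplectic leaves
are the conjugacy classes \cite{mr}. These are smooth irreducible varieties.

For invertible $g,h$, the matrix $r$ commutes with $g\otimes g$ and
$h\otimes h$. Hence $L\mapsto gLh$ is a Poisson isomorphism from $\mathcal L_A$
to $\mathcal L_{gAh}$. In particular a leaf of $\mathcal L_A$ consists of all
$X$ for which $XA^{-1}$ lies in a given conjugacy class. Products of the spaces
$\mathcal L_A$ carry the product bracket.

\section{Symplectic Yang-Baxter maps from binomial $n\times n$ matrices}
\label{main}

\subsection{Re-factorization and the Poisson property}\label{poisson}

Let $A,B$ be commuting invertible matrices. Given $X,Y$, we look for $U,V$ with
\begin{equation}\label{fact}
(U-\zeta A)(V-\zeta B)=(Y-\zeta B)(X-\zeta A).
\end{equation}
We multiply on the right by $(AB)^{-1}$ and substitute
\begin{equation}\label{sub}
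x=BX(AB)^{-1},\quad y=YB^{-1},\quad u=UA^{-1},\quad v=AV(AB)^{-1}.
\end{equation}
The equation becomes $(u-\zeta I)(v-\zeta I)=(y-\zeta I)(x-\zeta I)$, that is,
$u+v=x+y$ and $uv=yx$. The first condition means that
\begin{equation}\label{Q}
u=y+Q,\qquad v=x-Q
\end{equation}
for some matrix $Q$. Then $uv-yx=Qx-uQ=Qv-yQ$, so the second condition is
equivalent to either of the relations
\begin{equation}\label{inter}
uQ=Qx,\qquad yQ=Qv .
\end{equation}

Let $p(\zeta)=\det(x-\zeta I)=\sum_k p_k\zeta^k$ and
$q(\zeta)=\det(y-\zeta I)=\sum_k q_k\zeta^k$. These are $p_X^A/\det A$ and
$p_Y^B/\det B$. We define
\begin{equation}\label{S}
S=\sum_{k=1}^n p_k\sum_{i+j=k-1}x^iy^j,\qquad
\Omega=\{(X,Y):\det S\neq0\}.
\end{equation}

\begin{prop}[re-factorization]\label{refac}
For $(X,Y)\in\Omega$, equation \eqref{fact} has exactly one solution with
$p_U^A=p_X^A$ (equivalently $p_V^B=p_Y^B$). It is given by \eqref{Q} with
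$Q=-p(y)S^{-1}$.
\end{prop}

\paragraph{Proof:}
The two conditions are equivalent, by taking determinants in \eqref{fact}. For
a solution that satisfies them, $p(u)=0$ by the Cayley-Hamilton theorem. By
\eqref{inter} we have $Qx^iy^j=u^i(u-y)y^j$, so the sum $QS$ telescopes:
$$
QS=p(u)-p(y)=-p(y).
$$
This proves uniqueness. Conversely, let $Q=-p(y)S^{-1}$. The sum $xS-Sy$
telescopes too:
$$
xS-Sy=p(x)-p(y)=-p(y)=QS .
$$
Hence $v=x-Q=SyS^{-1}$. It follows that $p_V^B=p_Y^B$ and that
$Qv=-p(y)yS^{-1}=yQ$, which is \eqref{inter}.\hfill$\square$

\medskip
We denote this map by $\mathcal R:(X,Y)\mapsto(U,V)$. Note that $Q$ is
invertible exactly when $p(y)$ is, that is, when $p$ and $q$ are coprime.

\begin{prop}\label{yb}
Let $K(\alpha)$ be a family of commuting invertible matrices, and let
$\mathcal R_{\alpha,\beta}$ be the map $\mathcal R$ for $A=K(\alpha)$,
$B=K(\beta)$. Then $\mathcal R_{\alpha,\beta}$ is a parametric YB map with Lax
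matrix $L(X;\alpha)=X-\zeta K(\alpha)$.
\end{prop}

\paragraph{Proof:}
Both sides of \eqref{YB} are defined on a Zariski open set of triples $(X,Y,Z)$.
This set is not empty, since every step is defined at
$(\lambda K(\alpha),\mu K(\beta),\nu K(\gamma))$ and fixes it when
$\lambda,\mu,\nu$ are distinct. By continuity we may therefore assume that the
factors of $L(Z;\gamma)L(Y;\beta)L(X;\alpha)$ have pairwise coprime
determinants.

Each step exchanges two adjacent factors and keeps their leading terms and
determinants. So the two sides of \eqref{YB} give two factorizations
$L_1L_2L_3=L_1'L_2'L_3'$ of this product, in which $L_i$ and $L_i'$ have the
same leading term and the same determinant. The two sides of
$$
L_3(L_3')^{-1}=(L_1L_2)^{-1}L_1'L_2'
$$
have no common pole, and the left side tends to $I$ as $\zeta\to\infty$. By
Liouville's theorem $L_3=L_3'$. Cancelling this factor and repeating the
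argument gives $L_2=L_2'$ and $L_1=L_1'$.\hfill$\square$

\begin{prop}\label{pois}
The map $\mathcal R:\Omega\to\mathcal L_A\times\mathcal L_B$ is Poisson.
\end{prop}

\paragraph{Proof:}
Each substitution in \eqref{sub} is a Poisson isomorphism onto $\mathcal L_I$,
so we may take $A=B=I$. Give pairs of matrices $(P,Q)$ the canonical bracket,
with $\{P_{ij},Q_{kl}\}=\delta_{il}\delta_{jk}$ and
$\{P_{ij},P_{kl}\}=\{Q_{ij},Q_{kl}\}=0$. The Leibniz rule gives
\begin{equation}\label{leib}
\begin{aligned}
\{(PQ)_{ij},(PQ)_{kl}\}&=\delta_{il}(PQ)_{kj}-\delta_{kj}(PQ)_{il},\\
\{(PQ)_{ij},(QP)_{kl}\}&=Q_{kj}P_{il}-P_{il}Q_{kj}=0 .
\end{aligned}
\end{equation}
Interchanging $P$ and $Q$ reverses the sign of the bracket. Thus $PQ$ has the
bracket \eqref{LP}, $QP$ has the opposite bracket, and the two Poisson commute.
The same holds with $P-I$ in place of $P$.

Now put
$$
x=PQ,\quad u=QP,\qquad v=(P-I)Q,\quad y=Q(P-I).
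$$
These matrices satisfy \eqref{Q} and \eqref{inter}, and $PQ$, $QP$ have the same
characteristic polynomial. By Proposition \ref{refac}, $(u,v)=\mathcal R(x,y)$
whenever $(x,y)\in\Omega$. Every point of $\Omega$ with $p,q$ coprime arises in
this way: take $Q$ from Proposition \ref{refac} and $P=xQ^{-1}$. Such points are
dense, so it is enough to check the Poisson property at them.

Let $F_1,F_2$ be functions of $(u,v)$ and let $f_i=F_i\circ\mathcal R$.
Differentiating $f_i(x,y)=F_i(u,v)$ gives an identity of $1$-forms in $(P,Q)$,
$$
d_xf_i-d_uF_i=d_vF_i-d_yf_i ,
$$
where $d_xf=\sum(\partial f/\partial x_{kl})\,dx_{kl}$, and so on. We pair the
forms for $i=1$ and $i=2$ by means of the canonical Poisson tensor. By the
statements following \eqref{leib}, the result is
$$
\{f_1,f_2\}_x-\{F_1,F_2\}_u=\{F_1,F_2\}_v-\{f_1,f_2\}_y ,
$$
where a subscript means the bracket \eqref{LP} in that variable. Hence
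$\{f_1,f_2\}=\{F_1,F_2\}\circ\mathcal R$ for the product
bracket.\hfill$\square$

\subsection{Restriction to symplectic leaves}\label{leaves}

We enlarge the parameter $\alpha$ to $\bar\alpha=(\alpha,\mathcal O)$, where
$\mathcal O$ is a conjugacy class, and write $\Sigma_{\bar\alpha}$ for the
corresponding leaf of $\mathcal L_{K(\alpha)}$. The polynomials $p$ and $q$ are
constant on $\Sigma_{\bar\alpha}\times\Sigma_{\bar\beta}$.

\begin{prop}\label{symp}
\begin{itemize}
\item[\rm(i)] If $\Sigma_{\bar\alpha}\times\Sigma_{\bar\beta}$ meets $\Omega$,
then $\mathcal R_{\alpha,\beta}$ restricts to a symplectic rational map
$R_{\bar\alpha,\bar\beta}$ of this product to itself. These restrictions form a
parametric YB map with strong Lax matrix $X-\zeta K(\alpha)$,
$X\in\Sigma_{\bar\alpha}$.
\item[\rm(ii)] If $p$ and $q$ are coprime, then the product meets $\Omega$, and
$R_{\bar\alpha,\bar\beta}$ is non-degenerate and birational.
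\end{itemize}
\end{prop}

\paragraph{Proof:}
(i) To see that the leaves are preserved, we need $v$ conjugate to $y$ and $u$
conjugate to $x$. We already know that $v=SyS^{-1}$. For coprime $p,q$ we also
have $u=QxQ^{-1}$. To include common roots, let $T$ be the sum in \eqref{S} with
$q_k$ in place of $p_k$. Since $x^iy^jQ=x^i(x-v)v^j$, telescoping gives
$$
TQ=q(x)-q(v)=q(x)=xT-Ty,\qquad\text{so}\qquad Tu=xT .
$$
Both $\det q(x)$ and $\det p(y)$ are, up to sign, the resultant of $p$ and $q$.
Therefore $\det T\det Q=\pm\det S\det Q$. As $\det Q\ne0$ on a dense subset of
$\Omega$, we get $\det T=\pm\det S$, and so $u=T^{-1}xT$ on all of $\Omega$.

By Proposition \ref{pois} the restriction preserves the Poisson tensor of the
product of leaves. This tensor is invertible, so the restriction is a local
symplectomorphism, and in particular has dense image. Both sides of \eqref{YB}
are therefore defined on a dense open subset of a product of three leaves, and
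they agree by Proposition \ref{yb}. A solution of \eqref{fact} on the leaves has
$p_U^A=p_X^A$, so the Lax matrix is strong by Proposition \ref{refac}.

(ii) Fix $y$, and choose $x$ in its class so that both are upper triangular in
one basis, with diagonal entries $\lambda_i$ for $x$ and $\mu_i$ for $y$. Then
$S$ is triangular with diagonal entries $-p(\mu_i)/(\lambda_i-\mu_i)\ne0$. So
$x\mapsto u$ is defined on a dense open subset of the class. The same applies to
$y\mapsto v$ for fixed $x$. Since $Q=u-y=x-v$ is invertible, \eqref{inter}
provides the rational inverses
$$
x=(u-y)^{-1}u\,(u-y),\qquad y=(x-v)\,v\,(x-v)^{-1}.
$$
Finally, uniqueness gives $R_{\bar\beta,\bar\alpha}(V,U)=(Y,X)$ on a dense open
set, so $R_{\bar\alpha,\bar\beta}$ is birational.\hfill$\square$

\subsection{The $2\times2$ case}\label{two}

It remains to compare notation. For $n=2$ we have
$$
S=x+y-(\tr x)I,\qquad uS=yS-p(y)=yx-(\det x)I .
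$$
Write $p_X^A(\zeta)=f_2\zeta^2-f_1\zeta+f_0$. The two matrices used in
\cite{kp} are
$$
\Pi^1=f_2(YA+BX)-f_1AB=f_2\,SAB,\qquad
\Pi^2=f_2\,YX-f_0AB=f_2\,uSAB .
$$
So $\Omega$ is exactly their domain $\det\Pi^1\neq0$, and $\mathcal R$ is their
map
$$
U=\Pi^2(\Pi^1)^{-1}A,\qquad V=A^{-1}(YA+BX-UB).
$$

The non-scalar $2\times2$ matrices with given trace and determinant form a
single conjugacy class. The two-dimensional leaves of $\mathcal L_A$ are thus
the level sets $f_0=\alpha_0$, $f_1=\alpha_1$, with any scalar multiple of $A$
removed. The reduced Lax matrices of \cite{kp} use two entries of $X$ as local
coordinates on these leaves. Their reduced map is $R_{\bar\alpha,\bar\beta}$
written in such coordinates.

Any two of these classes have representatives
$$
x=\begin{pmatrix}\lambda_1&s\\0&\lambda_2\end{pmatrix},\qquad
y=\begin{pmatrix}\mu_1&0\\1&\mu_2\end{pmatrix},
$$
with $s\neq0$ arbitrary, and then $\det S=(\mu_1-\lambda_2)(\mu_2-\lambda_1)-s$.
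Hence Proposition \ref{symp}(i) applies for \emph{all} values of the parameters.
This completes the proof of \cite[Propositions 3.1--3.4]{kp}, where
non-degeneracy is understood for generic parameters.

In fact Proposition \ref{symp}(ii) covers every parameter value at which
non-degeneracy is true. If $p$ and $q$ have a common root, then
$\det(u-y)=\det Q=0$ on the image of $x\mapsto u$. But for the matrices above
$\det(x-y)=(\lambda_1-\mu_1)(\lambda_2-\mu_2)+s$, which is not identically zero.
So the image is not dense in the class. An extreme instance, noted in
\cite[Remark 3.6]{kp}, is the permutation $U=Y$, $V=X$ at
$\bar\alpha=\bar\beta$.

\section{The higher dimensional maps}\label{higher}

In our notation, the $n\times n$ formula of \cite[Proposition 4.1]{kp} is
$$
U=\Big(-p_0I-\sum_{k=1}^np_kN_{k-1}\Big)
\Big(\sum_{k=1}^np_kM_{k-1}\Big)^{-1}A,
$$
where $M_0=I$, $N_0=0$, $M_k=(x+y)M_{k-1}+N_{k-1}$ and $N_k=-yxM_{k-1}$. By
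induction,
$$
M_k=\sum_{i+j=k}x^iy^j,\qquad N_k=y^{k+1}-yM_k .
$$
The matrix being inverted is therefore $S$, and the first factor is
$yS-p(y)=uS$. So the formula defines the map $\mathcal R$, on the same domain.
It is shown in \cite{kp} that a solution with $p_U^A=p_X^A$ must have this form.
Proposition \ref{refac} adds the converse, and Proposition \ref{yb} is the YB
property conjectured there.

\subsection{The 8-dimensional maps with $3\times3$ Lax matrices}

Let $n=3$ and $K=I$. The matrices $X=(c_1+c_2)I+N$, with $N$ of rank one and
trace $-3c_2$, form a four-dimensional conjugacy class. Write $N=\xi\eta$ with a
column $\xi$ and a row $\eta$. Where $\eta_3\neq0$, the class has the
coordinates
$$
s_i=-\eta_i/\eta_3,\qquad t_i=\xi_i\eta_3,\qquad i=1,2,
$$
in which
$$
X=(c_1+c_2)I+
\begin{pmatrix}t_1\\t_2\\s_1t_1+s_2t_2-3c_2\end{pmatrix}
\begin{pmatrix}-s_1&-s_2&1\end{pmatrix}.
$$
Then $X-\zeta I$ is the Lax matrix of \cite[Proposition 4.4]{kp}, where
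$s_i,t_i$ are called $x_i,X_i$.

The first line of \eqref{leib} also holds for $P=\xi$, $Q=\eta$, with
$\{\xi_i,\eta_j\}=\delta_{ij}$. So the brackets of the coordinates can be
computed from $\xi$ and $\eta$, and they are
$$
\{s_i,t_j\}=\delta_{ij},\qquad \{s_1,s_2\}=\{t_1,t_2\}=0 .
$$
Proposition \ref{symp} now gives that result of \cite{kp} with no further
computation. On any product of two such classes that meets $\Omega$, the
re-factorization is a YB map with this strong Lax matrix, and it preserves the
canonical symplectic form. It is non-degenerate whenever the two classes have no
eigenvalue in common.

\section{Conclusion}\label{concl}

The re-factorization, Poisson and non-degeneracy statements of \cite{kp} all
come from the relations \eqref{Q} and \eqref{inter} for the single matrix
$Q=u-y$, and the YB equation comes from uniqueness. The argument applies to
matrices of any size and to leaves of any dimension.

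The leading terms were assumed invertible throughout. We have not revisited the
normal forms or the degenerate limits discussed in \cite{kp}. It would be
interesting to know whether the maps with singular leading terms, such as the
Adler-Yamilov map, have a similar description by reversed products.

\end{document}
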